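\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Strong monotonicity of coherence based on quasi-relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
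\maketitle

\begin{abstract}
The $f$-coherence $\cC_f$ of a state is the increase of its quasi-entropy under dephasing. We prove that $\cC_f$ is strongly monotone under genuinely incoherent operations (GIO), for all states in all dimensions, if and only if $x^2f''(x)$ is concave. The same criterion holds for strictly incoherent operations. If $x^2f''(x)$ is operator concave, strong monotonicity extends to all incoherent operations. In particular, in each dimension $d\geq3$ the Tsallis entropy increment of order $\alpha\in(0,2]$ is strongly monotone, under any of the three classes, exactly when $\alpha\leq1$. We also give an exact criterion for qubits, and show that the previously stated strong monotonicity in dimensions two and three does not hold for general $f$ and general GIO Kraus operators.
\end{abstract}

\section{Introduction}

The resource theory of coherence quantifies superposition with respect to a fixed basis; see \cite{SAP17} for a review. In the framework of \cite{BC14}, a quantifier is expected to be faithful, monotone under free operations, strongly monotone, and convex. Strong monotonicity says that coherence does not grow on average when the outcome of a free measurement is recorded. It is usually the hardest of the four properties to decide.

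The answer may depend on which operations are free. We consider genuinely incoherent operations (GIO) \cite{DS17}, strictly incoherent operations (SIO) \cite{WY16,Y16}, and incoherent operations (IO) \cite{BC14}. They satisfy GIO $\subset$ SIO $\subset$ IO, see Definition \ref{def:ops}.

The relative entropy of coherence $S(\Delta(\rho))-S(\rho)$, where $\Delta$ is the dephasing map, has all four properties. Vershynina \cite{V21} replaced the von Neumann entropy by a quasi-entropy,
$$\cC_f(\rho)=S_f(\Delta(\rho))-S_f(\rho)\ ,$$
and also defined a differently normalized version $\hat{\cC}_f$. For operator monotone decreasing $f$, both were shown to be faithful and monotone under GIO. Strong monotonicity under GIO was proved in two situations: for pure states, and for Kraus operators proportional to diagonal unitaries. The Tsallis case was studied separately in \cite{DH21}, and the later account \cite{V22} lists the same two situations. To our knowledge, strong monotonicity for mixed states and general Kraus operators in all dimensions has been known only for the logarithm.

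Here we show that the property is governed by the function
$$w(x)=x^2f''(x)\ .$$
Our main result, Theorem \ref{thm:main}, is that $\cC_f$ is strongly monotone under GIO in every dimension if and only if $w$ is concave. In that case $\cC_f$ and $\hat{\cC}_f$ are genuine coherence monotones, and are strongly monotone under SIO as well. Operator convexity of $f$ is not needed. If $w$ is operator concave, both are strongly monotone under all IO (Theorem \ref{thm:IO}), while concavity alone does not suffice for this (Example \ref{ex:SIO-IO}). For the Tsallis family this settles the question in every dimension and for each of the three classes (Theorem \ref{thm:power}). It is essential that the outcomes are recorded: non-selective monotonicity under SIO singles out the relative entropy of coherence (Theorem \ref{thm:rigid}).

We also correct a statement in the literature. In dimensions two and three every GIO is a mixture of diagonal unitaries \cite{DS17}, and strong monotonicity in these dimensions was inferred from this in \cite{V21,V22}. However, the average coherence depends on the Kraus operators and not only on the channel. We give counterexamples in both dimensions, and an exact criterion for qubits (Theorem \ref{thm:qubit}).

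The proofs rest on one formula, which writes the second derivative of the $f$-entropy as an average over harmonic means. For GIO we combine it with a pinching inequality. That inequality can be deduced from a recent theorem of Dinh, Le and Vuong \cite{DLV26}, which follows work of Hein\"avaara \cite{H23}; we give a short independent proof.

Two questions are not fully answered for general $f$. These are strong monotonicity under IO for $d\geq3$, and strong monotonicity under GIO for $\hat{\cC}_f$, or for $\cC_f$ in a single dimension, when $d\geq3$. In these cases our necessary conditions and our sufficient conditions do not coincide.

\section{Preliminaries}

\subsection{Coherence}

Throughout, $\cH$ has finite dimension $d$, and matrices are written in a fixed orthonormal basis $\{\ket{j}\}_{j=1}^d$. Diagonal states are called {\it incoherent}, and $\Delta(X)=\sum_jX_{jj}\ket{j}\bra{j}$. Logarithms are natural.

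\begin{definition}\label{def:ops}
Let $\{K_n\}$ be finitely many operators on $\cH$ with $\sum_nK_n^*K_n=I$. This family, and the channel $\Lambda(\rho)=\sum_nK_n\rho K_n^*$, is called
\begin{itemize}
\item {\bf IO}, if each $K_n$ has at most one non-zero entry in every column;
\item {\bf SIO}, if each $K_n$ has at most one non-zero entry in every column and every row;
\item {\bf GIO}, if each $K_n$ is diagonal.
\end{itemize}
\end{definition}

These are the matrix forms of the usual definitions \cite{BC14,DS17,WY16,Y16}. For a class of operations and a functional $\cC$, consider the properties
\begin{itemize}
\item (C1) $\cC(\rho)\geq0$, with equality exactly on incoherent states;
\item (C2) monotonicity: $\cC(\Lambda(\rho))\leq\cC(\rho)$ for all channels in the class;
\item (C3) strong monotonicity: for all families $\{K_n\}$ in the class,
$$\sum_np_n\cC(\rho_n)\leq\cC(\rho)\ ,\qquad p_n=\Tr K_n\rho K_n^*\ ,\quad\rho_n=K_n\rho K_n^*/p_n\ ,$$
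where terms with $p_n=0$ are zero.
\end{itemize}
As in \cite{V21}, a functional with (C1)--(C3) for GIO is a {\bf genuine coherence monotone}. If $\cC$ is continuous, then so is $\rho\mapsto p_n\cC(\rho_n)$, and it is enough to check (C3) for $\rho>0$.

\subsection{Quasi-relative entropy}

For $A,B>0$, the quasi-relative entropy of Petz \cite{P86} is $S_f(A\|B)=\Tr f(L_BR_A^{-1})(A)$, where $L_B$ and $R_A$ are left and right multiplication. We only need the case of a scalar $B$.

\begin{assumption}
The function $f:(0,\infty)\to\mathbb R$ is twice continuously differentiable, convex, non-increasing and not affine, and $f(1)=0$.
\end{assumption}

This covers all non-affine operator monotone decreasing functions with $f(1)=0$.

\begin{notation}
Denote
$$g(x)=xf(1/x)\ ,\qquad w(x)=x^2f''(x)\ ,\qquad h(x)=x^2g''(x)=xw(1/x)\ .$$
\end{notation}

The function $g$ is convex, and we extend it continuously by $g(0)=\lim_{y\to\infty}f(y)/y$, which is finite. This agrees with the convention $g(0)=0$ of \cite{V21} whenever $f(y)/y\to0$, as in all examples below. For $\tau>0$ we then have $S_f(\rho\|I/\tau)=\tau^{-1}\Tr g(\tau\rho)$.

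We use the following standard facts.
\begin{itemize}
\item (F1) The transpose $u(x)\mapsto xu(1/x)$ preserves concavity and operator concavity on $(0,\infty)$ \cite{HM17}. Thus $w$ is (operator) concave if and only if $h$ is.
\item (F2) A non-negative concave function on $(0,\infty)$ is non-decreasing, and is strictly positive unless it is identically zero. A non-negative operator concave function on $(0,\infty)$ is operator monotone \cite[Chapter V]{B97}.
\item (F3) For $s\in[0,1]$, the harmonic mean $H_s(A,B)=(sA^{-1}+(1-s)B^{-1})^{-1}$ is jointly concave in $A,B>0$ \cite{A79,KA80}.
\end{itemize}

\section{$f$-entropy}

The two $f$-entropies of \cite{V21} are
$$S_f(\rho)=f(1/d)-S_f(\rho\|I/d)\ ,\qquad\hat S_f(\rho)=-S_f(\rho\|I)\ .$$
Up to scaling and an additive constant, both equal $-\Tr g$. In this section we study the second derivative of this functional.

\begin{definition}
For $x,y>0$ let
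$$k(x,y)=\frac{g'(x)-g'(y)}{x-y}\ ,\qquad k(x,x)=g''(x)\ ,\qquad m(x,y)=xy\,k(x,y)\ .$$
For $A\geq0$ with spectral decomposition $A=\sum_a\lambda_a\ket{e_a}\bra{e_a}$ and Hermitian $Z$, let
$$Q_A(Z)=\sum_{\lambda_a,\lambda_b>0}m(\lambda_a,\lambda_b)\,|Z_{ab}|^2\ ,\qquad Z_{ab}=\bra{e_a}Z\ket{e_b}\ .$$
\end{definition}

Indices $a,b$ always refer to an eigenbasis, and $i,j$ to the fixed basis. The function $m$ is continuous, symmetric and non-negative. For $B>0$ with eigenvalues $\lambda_a$ and Hermitian $Y$, the Daleckii--Krein formula \cite[Section V.3]{B97} gives
\begin{equation}\label{eq:DK}
\frac{d}{dt}\Big|_{t=0}\Tr g(B+tY)=\Tr g'(B)Y\ ,\qquad
\frac{d^2}{dt^2}\Big|_{t=0}\Tr g(B+tY)=\sum_{a,b}k(\lambda_a,\lambda_b)|Y_{ab}|^2\ .
\end{equation}

\begin{theorem}\label{thm:hess}
For any operator $W$ and Hermitian $Z$,
\begin{equation}\label{eq:hess}
\frac{d^2}{dt^2}\Big|_{t=0}\Tr g\big(W(I+tZ)W^*\big)=Q_{W^*W}(Z)\ .
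\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
m(x,y)=\int_0^1h\big(H_s(x,y)\big)\,ds\ .
\end{equation}
\end{theorem}
\begin{proof}
Take a singular value decomposition $W=\sum_{\lambda_a>0}\sqrt{\lambda_a}\ket{e'_a}\bra{e_a}$. For small $t$, the operator $W(I+tZ)W^*$ is strictly positive on the range of $W$ and zero on its orthogonal complement. Apply (\ref{eq:DK}) on this range with $B=WW^*$ and $Y=WZW^*$. Since $\bra{e'_a}Y\ket{e'_b}=\sqrt{\lambda_a\lambda_b}\,Z_{ab}$, we get (\ref{eq:hess}).

For $x=y$ both sides of (\ref{eq:mean}) equal $h(x)$. For $x\neq y$ substitute $t=H_s(x,y)$, so that $ds=\frac{xy}{x-y}\,t^{-2}dt$. The integral becomes $\frac{xy}{x-y}\int_y^xg''(t)\,dt=m(x,y)$.
\end{proof}

\begin{theorem}\label{thm:pinch}
Let $h$ be concave and non-decreasing on $(0,\tau]$. If $0<A\leq\tau I$ and $Z=\diag(z_1,\dots,z_d)$ is real, then
$$Q_A(Z)\leq\sum_iz_i^2\,h(A_{ii})\ .$$
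\end{theorem}
\begin{proof}
We have $H_s(x,y)\leq sx+(1-s)y$, and $h$ is non-decreasing. By (\ref{eq:mean}) it therefore suffices to prove
\begin{equation}\label{eq:pinch}
\sum_{a,b}|Z_{ab}|^2\int_0^1h\big(s\lambda_a+(1-s)\lambda_b\big)\,ds\leq\sum_iz_i^2\,h(A_{ii})\ .
\end{equation}
We show this for every Hermitian $A$ and every continuous concave $h$ on the smallest interval containing its spectrum.

For any real diagonal $Z$, we have $\sum_{a,b}|Z_{ab}|^2=\sum_iz_i^2$ and
\begin{equation}\label{eq:affine}
\sum_{a,b}\frac{\lambda_a+\lambda_b}{2}|Z_{ab}|^2=\Tr Z^2A=\sum_iz_i^2A_{ii}\ .
\end{equation}
So (\ref{eq:pinch}) is an equality for affine $h$. A continuous concave $h$ is a uniform limit of its piecewise linear interpolants, and each of them is an affine function plus a non-negative combination of functions $-|x-c|$. After replacing $A$ by $A-cI$, only $h(x)=-|x|$ remains. Thus we must show that
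\begin{equation}\label{eq:abs}
\sum_{a,b}\nu(\lambda_a,\lambda_b)|Z_{ab}|^2-\sum_iz_i^2|A_{ii}|\geq0\ ,\qquad\nu(x,y)=\int_0^1|sx+(1-s)y|\,ds\ .
\end{equation}
Here $\nu(x,y)=|x+y|/2$ if $xy\geq0$, and $\nu(x,y)=\frac{x^2+y^2}{2(|x|+|y|)}$ if $xy<0$.

Split $Z=U+V$, where $U$ keeps the entries $z_i$ with $A_{ii}\geq0$ and $V$ keeps the others. By (\ref{eq:affine}) applied to $U$ and $V$,
$$\sum_iz_i^2|A_{ii}|=\sum_{a,b}\frac{\lambda_a+\lambda_b}{2}\left(|U_{ab}|^2-|V_{ab}|^2\right)\ .$$
Since $UV=VU=0$, we also have
$$0=\Tr\big[|A|(UV+VU)\big]=\sum_{a,b}\big(|\lambda_a|+|\lambda_b|\big)\re\big(U_{ab}\overline{V_{ab}}\big)\ .$$
Hence the left side of (\ref{eq:abs}) equals $\sum_{a,b}P(\lambda_a,\lambda_b,U_{ab},V_{ab})$, where
$$P(x,y,u,v)=\nu(x,y)|u+v|^2-\frac{x+y}{2}\left(|u|^2-|v|^2\right)-\big(|x|+|y|\big)\re(u\bar v)\ .$$
Comparing the coefficients of $|u|^2$, $|v|^2$ and $\re(u\bar v)$ gives
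$$P(x,y,u,v)=\begin{cases}
(x+y)\,|v|^2\ ,&x,y\geq0\ ,\\[2pt]
|x+y|\,|u|^2\ ,&x,y\leq0\ ,\\[2pt]
|yu+xv|^2/(|x|+|y|)\ ,&xy<0\ .
\end{cases}$$
All terms are non-negative, which proves (\ref{eq:abs}).
\end{proof}

\begin{remark}
Inequality (\ref{eq:pinch}) is also a consequence of \cite[Theorem 3.1]{DLV26}. For $Z$ with distinct entries, that theorem gives a positive measure $\zeta$ on $\mathbb R^2$ with
$$\Tr F(A+tZ)-\Tr F(\Delta(A)+tZ)=\int F''(tx+y)\,d\zeta(x,y)\ .$$
For $F''=h$ the right side is concave in $t$, and the second derivative at $t=0$ yields (\ref{eq:pinch}).
\end{remark}

The next proof uses Ando's method \cite{A79} of applying operator means to left and right multiplication.

\begin{theorem}\label{thm:Q-concave}
Let $h$ be operator concave on $(0,\infty)$. Let $A_n\geq0$, and let $\{q_n\}$ be a probability distribution with $A=\sum_nq_nA_n>0$. Then for every Hermitian $Z$,
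$$\sum_nq_nQ_{A_n}(Z)\leq Q_A(Z)\ .$$
\end{theorem}
\begin{proof}
For $B>0$, the operators $L_B$ and $R_B$ are strictly positive for the Hilbert--Schmidt inner product, and have the common eigenvectors $\ket{e_a}\bra{e_b}$. By (\ref{eq:mean}),
$$Q_B(Z)=\int_0^1\big\langle Z,\,h\big(H_s(L_B,R_B)\big)Z\big\rangle\,ds\ .$$
The map $B\mapsto H_s(L_B,R_B)$ is concave by (F3), and $h$ is operator concave and operator monotone by (F2). So $B\mapsto Q_B(Z)$ is concave on $B>0$, and
$$\sum_nq_nQ_{A_n+\epsilon I}(Z)\leq Q_{A+\epsilon I}(Z)\ .$$
As $\epsilon\downarrow0$, the right side tends to $Q_A(Z)$. On the left we drop the terms involving a zero eigenvalue of $A_n$, which are non-negative. What remains tends to $\sum_nq_nQ_{A_n}(Z)$.
\end{proof}

\section{Measure of genuine coherence}

\begin{definition}[\cite{V21}]
The $f$-coherences are
$$\cC_f(\rho)=S_f(\Delta(\rho))-S_f(\rho)\ ,\qquad\hat{\cC}_f(\rho)=\hat S_f(\Delta(\rho))-\hat S_f(\rho)\ .$$
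We write $\tilde{\cC}_f$ for either of them, and set $\tau=d$ for $\cC_f$ and $\tau=1$ for $\hat{\cC}_f$.
\end{definition}

For a matrix $X\geq0$ of any size and trace, put $G(X)=\Tr g(X)-\Tr g(\Delta(X))$. Then
\begin{equation}\label{eq:CG}
\tilde{\cC}_f(\rho)=\tau^{-1}G(\tau\rho)\ .
\end{equation}
The functional $G$ is continuous, additive over direct sums, zero on diagonal matrices, and invariant under conjugation by permutations and diagonal unitaries. It is non-negative because $g$ is convex, and it does not change when an affine function is added to $g$.

If $D>0$ is diagonal and $Y$ is Hermitian with $\Delta(Y)=0$, then (\ref{eq:DK}) gives
\begin{equation}\label{eq:second}
G(D+\epsilon Y)=\epsilon^2\sum_{i<j}k(D_{ii},D_{jj})|Y_{ij}|^2+o(\epsilon^2)\ .
\end{equation}
In particular,
\begin{equation}\label{eq:test}
G(M_{x,\epsilon})=\epsilon^2h(x)+o(\epsilon^2)\qquad\text{for}\quad M_{x,\epsilon}=x\begin{pmatrix}1&\epsilon\\ \epsilon&1\end{pmatrix}\ .
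\end{equation}

\subsection{Examples}

\subsubsection{Log}
For $f(x)=-\log x$ we have $w=1$, and both $f$-coherences equal the relative entropy of coherence.

\subsubsection{Power}
For $\alpha\in(0,2]$, $\alpha\neq1$, let $f(x)=\frac{1}{1-\alpha}(1-x^{1-\alpha})$. Then $w(x)=\alpha x^{1-\alpha}$ and $h(x)=\alpha x^\alpha$, and we obtain the Tsallis entropy increment \cite{DH21,V21}
$$\tilde{\cC}_\alpha(\rho)=\frac{\tau^{\alpha-1}}{1-\alpha}\big[\Tr\Delta(\rho)^\alpha-\Tr\rho^\alpha\big]\ .$$
The value $\alpha=1$ denotes the logarithmic case. The function $w$ is operator concave for $\alpha\leq1$ and strictly convex for $\alpha>1$.

\subsubsection{Bose--Einstein}
For $f(x)=x\log x-(1+x)\log(1+x)+2\log2$, the function $g$ differs from $f$ by an affine function, so the entropy is of Bose--Einstein form. Here $w(x)=x/(1+x)$ is operator concave.

\section{Properties}

\subsection{Positivity and monotonicity}

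Since $f$ need not be operator convex, we first verify (C1) and (C2). The bounds below are quadratic, with a constant independent of the state. The corresponding bounds of \cite{V21}, proved under different hypotheses on $f$, have an exponent larger than four and a state-dependent constant.

\begin{theorem}\label{thm:mono}
Let $w$ be concave, and put $\kappa=w(1/\tau)>0$. For every state $\rho$ and every GIO $\Lambda$,
$$\tilde{\cC}_f(\rho)-\tilde{\cC}_f(\Lambda(\rho))\geq\frac\kappa2\|\rho-\Lambda^*(\Lambda(\rho))\|_1^2\ ,\qquad
\tilde{\cC}_f(\rho)\geq\frac\kappa2\|\rho-\Delta(\rho)\|_1^2\ .$$
\end{theorem}
\begin{proof}
By (F2), $g''(x)=w(1/x)/x\geq\kappa/x$ for $x\leq\tau$. So $g(x)-\kappa x\log x$ is convex on $[0,\tau]$. The channel $\Lambda$ preserves the diagonal. It is also unital, so $\Lambda(\rho)$ is majorized by $\rho$. Therefore
$$\tilde{\cC}_f(\rho)-\tilde{\cC}_f(\Lambda(\rho))=\tau^{-1}\big[\Tr g(\tau\rho)-\Tr g(\tau\Lambda(\rho))\big]\geq\kappa\big[S(\Lambda(\rho))-S(\rho)\big]\ .$$
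By \cite[Theorem 1]{BDW16}, $S(\Lambda(\rho))-S(\rho)\geq S(\rho\|\Lambda^*(\Lambda(\rho)))$ for every channel. Here $\Lambda^*(\Lambda(\rho))$ is a state, and Pinsker's inequality gives the first bound. The second is the case $\Lambda=\Delta$.
\end{proof}

In \cite{V21}, two SIO acting on an ancilla were used to show that the power functions violate (C2) for SIO. The same pair of maps excludes everything except the logarithm.

\begin{theorem}\label{thm:rigid}
$\tilde{\cC}_f$ is monotone under SIO in every dimension if and only if it is a constant multiple of the relative entropy of coherence.
\end{theorem}
\begin{proof}
Sufficiency is in \cite{BC14}. For necessity, work on $\mathbb C^N\otimes\mathbb C^n$ with $N\geq3$. The SIO $\{I\otimes\ket{1}\bra{j}\}_j$ and $\{n^{-1/2}I\otimes\ket{i}\bra{j}\}_{i,j}$ convert $\rho\otimes I/n$ and $\rho\otimes\ket{1}\bra{1}$ into each other. So these states have equal coherence, that is,
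\begin{equation}\label{eq:scale}
G(\tau\rho)=nG(\tau\rho/n)\ ,
\end{equation}
with $\tau=Nn$ or $\tau=1$. Take for $\tau\rho$ the direct sum of $M_{x,\epsilon}$ and a diagonal matrix. By (\ref{eq:test}), $h(x)=nh(x/n)$ for $x<\tau/2$. As $N$ is arbitrary, this holds for all $n$ and all $x\in J$, where $J=(0,\infty)$ for $\cC_f$ and $J=(0,1/2)$ for $\hat{\cC}_f$.

Hence $h(x)/x$ takes equal values at any two points of $J$ with rational ratio, and by continuity it is a constant $c$. So $g(x)-cx\log x$ is affine on the closure of $J$. This proves the claim for $\cC_f$. For $\hat{\cC}_f$, use in addition $G(\rho)=2G(\rho/2)$, which follows from (\ref{eq:scale}) after padding $\rho$ with zeros if necessary.
\end{proof}

\subsection{Strong monotonicity under GIO and SIO}

We begin with a fixed dimension.

\begin{theorem}\label{thm:fixed}
\begin{enumerate}
\item[(a)] If $h$ is concave and non-decreasing on $(0,\tau]$, then $\tilde{\cC}_f$ is strongly monotone under SIO.
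\item[(b)] If $d\geq3$ and $\tilde{\cC}_f$ is strongly monotone under GIO, then $h$ is concave on $(0,\tau/2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We may assume that $\rho>0$ and all $K_n\neq0$, so that all $p_n>0$. Put $X=\tau\rho$, and let $\cT$ be the convex set of diagonal $T\geq0$ with $\Tr T\rho=1$. On $\cT$ define
\begin{equation}\label{eq:F}
F(T)=G(T^{1/2}XT^{1/2})=\Tr g(X^{1/2}TX^{1/2})-\sum_ig(T_{ii}X_{ii})\ .
\end{equation}
The two expressions agree because $T^{1/2}XT^{1/2}$ and $X^{1/2}TX^{1/2}$ have the same eigenvalues.

Let $T\in\cT$ be strictly positive. Any line in $\cT$ through $T$ has the form $T+tTZ$ with $Z$ real and diagonal. Take $W=X^{1/2}T^{1/2}$. Then $A=W^*W=T^{1/2}XT^{1/2}$ is strictly positive with trace $\tau$. By Theorems \ref{thm:hess} and \ref{thm:pinch},
$$\frac{d^2}{dt^2}\Big|_{t=0}F(T+tTZ)=Q_A(Z)-\sum_iz_i^2h(A_{ii})\leq0\ .$$
So $F$ is concave on the strictly positive part of $\cT$, and on all of $\cT$ by continuity.

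For an SIO, $T_n=K_n^*K_n/p_n$ belongs to $\cT$, and $K_n=\sqrt{p_n}\,V_nT_n^{1/2}$, where $V_n$ is a permutation times a diagonal unitary. Thus $G(\tau\rho_n)=F(T_n)$. Since $\sum_np_nT_n=I$,
$$\sum_np_nG(\tau\rho_n)=\sum_np_nF(T_n)\leq F(I)=G(\tau\rho)\ .$$

(b) Fix $\epsilon\in(0,1)$. For $x\in(0,\tau/2)$ consider the state
$$\sigma_x=\frac1\tau\Big(M_{x,\epsilon}\oplus\frac{\tau-2x}{d-2}I_{d-2}\Big)\ .$$
Let $x_1,x_2\in(0,\tau/2)$ and $x=(x_1+x_2)/2$, and define
\begin{equation}\label{eq:split}
K_n=\Big(\tfrac12\Delta(\sigma_{x_n})\Delta(\sigma_x)^{-1}\Big)^{1/2}\ ,\qquad n=1,2\ .
\end{equation}
These operators form a GIO, because $\Delta(\sigma_x)$ is affine in $x$. They satisfy $K_n\sigma_xK_n^*=\frac12\sigma_{x_n}$. Strong monotonicity gives
$$\tfrac12G(M_{x_1,\epsilon})+\tfrac12G(M_{x_2,\epsilon})\leq G(M_{x,\epsilon})\ .$$
Divide by $\epsilon^2$ and let $\epsilon\to0$. By (\ref{eq:test}), $h$ is midpoint concave. Being continuous, it is concave.
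\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[(i)] $x^2f''(x)$ is concave on $(0,\infty)$;
\item[(ii)] $\cC_f$ is strongly monotone under SIO in every dimension;
\item[(iii)] $\cC_f$ is strongly monotone under GIO in every dimension.
\end{enumerate}
If they hold, then in every dimension both $\cC_f$ and $\hat{\cC}_f$ are genuine coherence monotones and are strongly monotone under SIO.
\end{theorem}
\begin{proof}
Assume (i). By (F1) and (F2), $h$ is concave and non-decreasing on $(0,\infty)$. Theorem \ref{thm:fixed}(a) gives (ii), and the same statement for $\hat{\cC}_f$. Theorem \ref{thm:mono} supplies (C1) and (C2) for GIO.

Since GIO $\subset$ SIO, (ii) implies (iii). Under (iii), Theorem \ref{thm:fixed}(b) shows that $h$ is concave on $(0,d/2)$ for every $d\geq3$, hence on $(0,\infty)$. Then (i) follows from (F1).
\end{proof}

\subsection{Strong monotonicity under IO}

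For a general IO the operators $K_n^*K_n$ are not diagonal, so the function (\ref{eq:F}) no longer describes the outcomes. Instead we view $G(X)$ as the Bregman divergence between $X$ and $\Delta(X)$, a form of coherence that appears in \cite{U16}. As in the argument of \cite{BC14} for the relative entropy, we compare $K_nXK_n^*$ with $K_n\Delta(X)K_n^*$. Theorem \ref{thm:Q-concave} takes the place of the data processing inequality.

\begin{theorem}\label{thm:IO}
Let $x^2f''(x)$ be operator concave on $(0,\infty)$. Then $\cC_f$ and $\hat{\cC}_f$ are strongly monotone under IO in every dimension. More generally, for every $X\geq0$, every IO $\{K_n\}$, and all $q_n>0$ with $\sum_nq_n=1$,
\begin{equation}\label{eq:weighted}
\sum_nq_n\,G\big(K_nXK_n^*/q_n\big)\leq G(X)\ .
\end{equation}
\end{theorem}
\begin{proof}
By continuity assume $X>0$. Let $D=\Delta(X)$ and $X_t=D+t(X-D)$, which is strictly positive for $t\in[0,1]$. Define
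$$\varphi(t)=\Tr g(X_t)\ ,\qquad\varphi_n(t)=\Tr g\big(K_nX_tK_n^*/q_n\big)\ .$$
The support of $K_nX_tK_n^*$ is the range of $K_n$ for every $t$, so these functions are twice continuously differentiable on $[0,1]$.

Fix $t$, and put
$$Z=X_t^{-1/2}(X-D)X_t^{-1/2}\ ,\qquad A_n=X_t^{1/2}K_n^*K_nX_t^{1/2}/q_n\ .$$
Theorem \ref{thm:hess} with $W=X_t^{1/2}$ gives $\varphi''(t)=Q_{X_t}(Z)$. With $W=q_n^{-1/2}K_nX_t^{1/2}$ it gives $\varphi_n''(t)=Q_{A_n}(Z)$. Since $\sum_nq_nA_n=X_t$ and $h$ is operator concave by (F1), Theorem \ref{thm:Q-concave} yields
$$\sum_nq_n\varphi_n''(t)\leq\varphi''(t)\ .$$
Multiply by $1-t$ and integrate over $[0,1]$:
\begin{equation}\label{eq:taylor}
\sum_nq_n\big[\varphi_n(1)-\varphi_n(0)-\varphi_n'(0)\big]\leq\varphi(1)-\varphi(0)-\varphi'(0)\ .
\end{equation}
We have $\varphi'(0)=\Tr g'(D)(X-D)=0$, so the right side equals $G(X)$.

Now fix $n$, and let $Y=K_nXK_n^*/q_n$ and $E=K_nDK_n^*/q_n$. Since $\{K_n\}$ is an IO, $E$ is diagonal. The matrices $Y$ and $E$ have the same support, so $Y_{ii}=0$ whenever $E_{ii}=0$. By (\ref{eq:DK}) on this support,
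$$\varphi_n(1)-\varphi_n(0)-\varphi_n'(0)=G(Y)+\sum_{i:\,E_{ii}>0}\big[g(Y_{ii})-g(E_{ii})-g'(E_{ii})(Y_{ii}-E_{ii})\big]\ .$$
The last sum is non-negative by convexity of $g$. Hence (\ref{eq:taylor}) implies (\ref{eq:weighted}). For $\rho>0$, discard the zero Kraus operators and take $X=\tau\rho$ and $q_n=p_n$ to obtain (C3).
\end{proof}

Strong monotonicity under IO imposes a further condition on $f$.

\begin{theorem}\label{thm:IO-nec}
If $\cC_f$ is strongly monotone under IO in every dimension, then $x\mapsto1/k(x,y)$ is concave on $(0,\infty)$ for every $y>0$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} and (F2), $h>0$, so $k>0$. Fix $x_1,x_2,y>0$, and put $x=(x_1+x_2)/2$ and $v_i=1/k(x_i,y)$. For small $\epsilon$, the matrices
$$X=\begin{pmatrix}x_1&0&\epsilon v_1\\0&x_2&\epsilon v_2\\ \epsilon v_1&\epsilon v_2&y\end{pmatrix}\ ,\qquad
X'=\begin{pmatrix}x&\epsilon\frac{v_1+v_2}{\sqrt2}\\ \epsilon\frac{v_1+v_2}{\sqrt2}&y\end{pmatrix}$$
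are positive. For large $d$, choose a state $\rho$ such that $d\rho$ is the direct sum of $X$ and a diagonal matrix. With $\ket{\pm}=(\ket1\pm\ket2)/\sqrt2$, the operators
$$K_1=\ket1\bra{+}+\sum_{j\geq3}\ket j\bra j\ ,\qquad K_2=\ket1\bra{-}$$
form an IO with $p_1=1-x/d$. Strong monotonicity reads $p_1G(X'/p_1)\leq G(X)$. Letting $d\to\infty$ gives $G(X')\leq G(X)$. By (\ref{eq:second}), the terms of order $\epsilon^2$ satisfy
$$\tfrac12k(x,y)(v_1+v_2)^2\leq v_1+v_2\ .$$
This says $(v_1+v_2)/2\leq1/k(x,y)$, which is midpoint concavity of a continuous function.
\end{proof}

\begin{example}\label{ex:SIO-IO}
Let $f(x)=x\log x-2x+2$ for $x\leq1$, and $f(x)=-\log x$ for $x\geq1$. Then $w(x)=h(x)=\min\{x,1\}$, so $\cC_f$ is strongly monotone under SIO in every dimension. On the other hand, $1/k(x,1)$ equals $(x-1)/\log x$ for $x<1$ and $x$ for $x\geq1$. Its slope jumps up from $1/2$ to $1$ at $x=1$, so it is not concave. Thus $\cC_f$ violates strong monotonicity under IO in some dimension.
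\end{example}

\subsection{Strong monotonicity for qubits}

\begin{theorem}\label{thm:qubit}
For $d=2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu(x)=m(x,\tau-x)$ is concave on $(0,\tau)$;
\item[(ii)] $\tilde{\cC}_f$ is strongly monotone under IO;
\item[(iii)] $\tilde{\cC}_f$ is strongly monotone under GIO.
\end{enumerate}
\end{theorem}
\begin{proof}
For $x\in(0,\tau)$ and $r\in(0,1]$, let $X_{x,r}$ have diagonal $(x,\tau-x)$ and off-diagonal entries $\sqrt{(1-r)x(\tau-x)}$. Up to a diagonal unitary, $\tau\rho$ has this form for every $\rho>0$. The smaller eigenvalue of $X_{x,r}$ is
$$\ell_r(x)=\frac\tau2-\sqrt{(1-r)\frac{\tau^2}{4}+r\Big(x-\frac\tau2\Big)^2}\ \in(0,\tau/2]\ ,$$
which is concave in $x$. From $\ell_r(\tau-\ell_r)=rx(\tau-x)$ we get $(\tau-2\ell_r)\,\partial_r\ell_r=\ell_r(\tau-\ell_r)/r$ for $r<1$. Hence
$$\partial_r\big[g(\ell_r)+g(\tau-\ell_r)\big]=-\mu(\ell_r)/r\ .$$
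Since $G(X_{x,1})=0$, it follows that
\begin{equation}\label{eq:qubit}
G(X_{x,r})=\int_r^1\mu\big(\ell_s(x)\big)\frac{ds}{s}\ .
\end{equation}

Assume (i). As $\mu(x)=\mu(\tau-x)$, the concave function $\mu$ is non-decreasing on $(0,\tau/2]$. So (\ref{eq:qubit}) is concave in $x$. Conjugation by a strictly positive diagonal matrix leaves $r=\det X/\det\Delta(X)$ unchanged, so the function $F$ in (\ref{eq:F}) is concave. As in Theorem \ref{thm:fixed}(a), this gives strong monotonicity under SIO.

In a qubit IO, a Kraus operator that violates the SIO condition has a single non-zero row, and so its outcome is incoherent. The sum $R$ of $K_n^*K_n$ over these operators is diagonal, since $I-R$ is. Replacing them by $\sqrt{R_{ii}}\ket i\bra i$, $i=1,2$, gives an SIO with the same average coherence. This proves (ii), and (ii) implies (iii).

Assume (iii). The operators (\ref{eq:split}) with $\sigma_x=X_{x,r}/\tau$ show that $x\mapsto G(X_{x,r})$ is concave. By (\ref{eq:qubit}), $G(X_{x,r})/(1-r)\to\mu(\ell_1(x))=\mu(x)$ as $r\uparrow1$. This gives (i).
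\end{proof}

The criterion can fail for functions admitted in \cite{V21}.

\begin{example}\label{ex:qubit}
The function $f(x)=\frac1{x+10}-\frac1{11}$ is operator convex and operator monotone decreasing. Up to an affine function, $g(x)=\frac{1}{100(1+10x)}$. For a qubit this gives
$$\hat{\cC}_f(\rho)=\frac{3}{25}\left[\frac{1}{11+100\det\rho}-\frac{1}{11+100\det\Delta(\rho)}\right]\ .$$
Take the GIO $K_1=\diag(1,2)/\sqrt5$, $K_2=\diag(2,1)/\sqrt5$. It turns
$$\rho=\frac1{10}\begin{pmatrix}5&3\\3&5\end{pmatrix}\qquad\text{into}\qquad
\rho_1=\frac1{25}\begin{pmatrix}5&6\\6&20\end{pmatrix}\ ,\quad
\rho_2=\frac1{25}\begin{pmatrix}20&6\\6&5\end{pmatrix}\ ,$$
each with probability $1/2$. Both outcomes have larger coherence:
$$\hat{\cC}_f(\rho)=\frac{16}{14400}<\frac{16}{13275}=\hat{\cC}_f(\rho_1)=\hat{\cC}_f(\rho_2)\ .$$
For $\cC_f$, the function $f(x)=\frac1{x+5}-\frac16$ gives twice these values.
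\end{example}

\subsection{Strong monotonicity for power functions}

\begin{theorem}\label{thm:power}
Let $\alpha\in(0,2]$.
\begin{enumerate}
\item[(a)] For $d=2$, $\tilde{\cC}_\alpha$ is strongly monotone under IO.
\item[(b)] Let $d\geq3$ and $\beta\geq1$. If $\alpha\beta\leq1$, then $(\tilde{\cC}_\alpha)^\beta$ is strongly monotone under IO. If $\alpha\beta>1$, it is not strongly monotone even under GIO.
\end{enumerate}
In particular, for $d\geq3$ the Tsallis entropy increment is strongly monotone under GIO, SIO or IO if and only if $\alpha\leq1$.
\end{theorem}
\begin{proof}
(a) For $\alpha\leq1$ apply Theorem \ref{thm:IO}. For $1<\alpha<2$, the function $x^{\alpha-1}$ is a positive multiple of $\int_0^\infty\frac{x}{x+t}\,t^{\alpha-2}dt$. Taking divided differences, we find $c_\alpha>0$ with
$$\mu(x)=c_\alpha\int_0^\infty\frac{u}{u+\tau t+t^2}\,t^{\alpha-1}dt\ ,\qquad u=x(\tau-x)\ .$$
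For $\alpha=2$ we have $\mu=2u$. In both cases $\mu$ is a concave increasing function of $u$, and $u$ is concave in $x$. So Theorem \ref{thm:qubit} applies.

(b) Here $G$ is homogeneous of degree $\alpha$. Suppose $\alpha\beta\leq1$, so that $\alpha\leq1$. Put $a_n=p_n\tilde{\cC}_\alpha(\rho_n)^{1/\alpha}$, and assume that not all $a_n$ vanish, since otherwise there is nothing to prove. Inequality (\ref{eq:weighted}) with $X=\tau\rho$ reads
$$\sum_nq_n^{1-\alpha}a_n^\alpha\leq\tilde{\cC}_\alpha(\rho)\ .$$
Letting $q_n\to a_n/\sum_la_l$, we obtain
$$\sum_np_n\tilde{\cC}_\alpha(\rho_n)^{1/\alpha}\leq\tilde{\cC}_\alpha(\rho)^{1/\alpha}\ .$$
The claim follows because $x\mapsto x^{\alpha\beta}$ is concave and increasing.

For the converse, take $\rho=\frac12\ket{+}\bra{+}+\frac12\ket3\bra3$ and the GIO $\{\Pi,I-\Pi\}$ with $\Pi=\ket3\bra3$. Let $c=\tilde{\cC}_\alpha(\ket{+}\bra{+})>0$. By homogeneity $\tilde{\cC}_\alpha(\rho)^\beta=2^{-\alpha\beta}c^\beta$, while the average over the outcomes is $c^\beta/2$. So (C3) fails when $\alpha\beta>1$.
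\end{proof}

\begin{remark}
Testing (C3) on block-diagonal states is standard \cite{YZ16}, and the scaling of the Tsallis increment on such states was noted in \cite{DH21}, see \cite{V22}. For a different quantity, the minimal Tsallis relative entropy to the incoherent states, a weighted form of (C3) was found in \cite{R16} and a strongly monotone modification in \cite{ZY18}.
\end{remark}

\begin{remark}
The channel in the last proof also has the Kraus operators $I/\sqrt2$ and $(I-2\Pi)/\sqrt2$. For these, (C3) holds with equality, as shown in \cite{V21}. That computation for mixtures of diagonal unitaries is correct. Example \ref{ex:qubit} and Theorem \ref{thm:power}(b) show that it does not imply (C3) in dimension two or in dimension three.
\end{remark}

\end{document}
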